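\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gb}{\bar g}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\begin{document}

\title{Goldstone Bosons and Higher Partial Waves\\ in a Color Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dispersion laws of the Goldstone bosons in the color-flavor locked phase are derived at leading order in the QCD coupling, for momenta comparable to the gap $\Delta$. They differ from the accepted ones, because gluon exchange mixes a moving Goldstone boson with all even partial waves of the gap, and the mixing survives as the coupling goes to zero. The cubic coefficient in the dispersion law of the baryon number boson changes from $11/540$ to $5/216$. At large momenta the energy approaches $2\Delta$ as the inverse square of a logarithm rather than exponentially. The pions are shown to lie below the singlet bosons at every momentum. As a result, the baryon number boson is damped in the chiral limit even at zero temperature. Its rate of decay into two pions is computed.
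\end{abstract}

\section{Introduction}

Quark matter with three light flavors becomes a color-flavor locked (CFL) superconductor when the quark chemical potential $\mu$ is large \cite{ARW}. Its quasiparticles form an octet with gap $\Delta$ and a singlet with gap $2\Delta$ under the unbroken $SU(3)$. The broken symmetries give ten Goldstone bosons: an octet of pions, the baryon number boson $\varphi$, and the $\eta'$. At weak coupling they all have velocity $1/\sqrt3$ and decay constants of order $\mu$ \cite{SS}. I work at zero temperature and neglect quark masses, the anomaly and electroweak interactions.

The dispersion laws at momenta $k\sim\Delta$ were obtained by Zarembo \cite{Z}. In units $\Delta=1$, which are used from now on, his result can be written as
\begin{equation}\label{old}
\int_0^1dz\,F_R(\omega^2-k^2z^2)=0 .
\end{equation}
Here $R=1$ for the two singlets, $R=8$ for the pions, and $F_R$ is a quasiparticle loop given in (\ref{F}) below. At low momenta
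\begin{equation}\label{low}
\omega_R(k)=\frac{k}{\sqrt3}\left[1-\gamma_Rk^2+O(k^4)\right],
\end{equation}
and (\ref{old}) gives $\gamma_1=11/540$. At high momenta it gives $2-\omega\sim\exp(-{\rm const}\,k\ln k)$. Since pair breaking is never possible, the bosons were found to be undamped. The analysis was extended to finite temperature in \cite{GS}. The cubic term is an input in the transport theory of CFL matter \cite{MDL,BCS,MCM}, and the CFL dispersion laws have recently been used to test microcausality bounds \cite{CMM}.

Equation (\ref{old}) follows if the gap is only allowed to rotate as a whole, by the same angle at every point of the Fermi surface. This is correct for a contact interaction. In QCD, however, pairing comes from almost forward scattering \cite{Son}. The critical temperatures in different partial waves then differ only by factors independent of the coupling $g$. For quarks of equal helicity, Brown, Liu and Ren \cite{BLR} found
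\begin{equation}\label{blr}
T_c^{(J)}=e^{-6H_J}\,T_c^{(0)},\qquad H_J=\sum_{n=1}^J\frac1n .
\end{equation}
Weak coupling therefore does not freeze the angular shape of the gap.

I show that at leading order in $g$ the averaged equation (\ref{old}) must be replaced by an eigenvalue problem on the Fermi sphere:
\begin{equation}\label{main}
\cH\,\theta(\bn)=F_R\big(\omega^2-(\bn\cdot\bk)^2\big)\,\theta(\bn),
\qquad \cH\,Y_{Jm}=6H_J\,Y_{Jm}.
\end{equation}
Here $\theta(\bn)=\theta(-\bn)$ is the rotation angle at the point $\bn$. The Goldstone branch of (\ref{main}) lies strictly below the solution of (\ref{old}) for all $k>0$. Its cubic coefficients are
\begin{equation}\label{gam}
\gamma_1=\frac{5}{216},\qquad
\gamma_8=\frac1{135}\,\frac{123-112\ln2}{21-8\ln2}+\frac{21-8\ln2}{4860},
\end{equation}
and at large momenta
\begin{equation}\label{high}
\omega_R(k)=2-\frac{\pi^2w_R^2}{144\left[\ln k+\frac32\ln\ln k+O(1)\right]^2},
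\qquad w_1=\frac23,\quad w_8=\frac56 .
\end{equation}
I also prove that $\omega_R^2$ is an increasing concave function of $k^2$, and that $\omega_8(k)<\omega_1(k)$ for all $k>0$. The last inequality opens the decay $\varphi\to\pi\pi$, whose rate is found in Sec.~\ref{damp}.

The limit $g\to0$ is always taken first, at fixed $k/\Delta$. The derivation of (\ref{main}) uses the same weak-coupling power counting as (\ref{blr}). The statements about its solutions involve no further approximation.

Oscillations of a gap in subdominant partial waves are the excitons of Bardasis and Schrieffer \cite{BS,VGL}. Related modes at finite momentum have recently been studied for competing pairing channels \cite{ABD}, for nematic forward scattering \cite{IC} and for Coulomb pairing \cite{Mk}. In the CFL phase, the Bethe--Salpeter equation with gluon exchange was analyzed for spin zero in \cite{MSW}, where higher spins were left open, and for spins zero and one in the leading logarithmic approximation in \cite{RSWZ}. To my knowledge, the effect of higher partial waves on the CFL Goldstone bosons has not been taken into account before.

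\section{General structure of the bound state equation}\label{gen}

Consider quarks of one chirality with momentum $(\mu+\xi)\bn$ and Euclidean frequency $\nu$. The pairing field is a $9\times9$ color-flavor matrix $\Phi=X-iY$, with $X$ and $Y$ Hermitian. The inverse Nambu--Gorkov propagator is $i\nu-\xi\tau_3-X\tau_1-Y\tau_2$. For a $3\times3$ matrix $T$, let
\begin{equation}
\Lambda[T]^{ij}_{ab}=\varepsilon^{ijk}\varepsilon_{abc}T_{kc}.
\end{equation}
In the ground state $Y=0$ and $X=u(\nu)\Lambda[1]$, where the profile $u$ equals $1$ at $\nu=O(1)$, up to small corrections.

A collective mode is a solution of the gap equation linearized about this state:
\begin{equation}\label{bs}
\delta\Phi(\nu,\bn)=\int d\nu'\!\int\frac{d\bn'}{4\pi}\,
V(\nu-\nu',\bn\cdot\bn')\left(P_{\bar3}-\tfrac12P_6\right)B(\nu',\bn')\,\delta\Phi(\nu',\bn').
\end{equation}
The projectors act on the color of the pair. The operator $B$ is the product of two quasiparticle propagators integrated over $\xi$. It depends on $\omega$ and $\bk$, and is written out in Appendix~\ref{loops}. The one-gluon kernel is \cite{SW,PR}
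\begin{equation}\label{kernel}
V(\nu,c)=3\gb^2\left[\frac{(3-c)/2}{1-c+\epsilon_M}+\frac{(1+c)/2}{1-c+\epsilon_E}\right],
\qquad \gb=\frac{g}{3\sqrt2\,\pi}.
\end{equation}
Debye screening and Landau damping enter through $\epsilon_E=m_D^2/2\mu^2$ and $\epsilon_M=\pi m_D^2|\nu|/8\mu^2q$, where $q=\mu\sqrt{2(1-c)}$ and $m_D\sim g\mu$.

Let $V_J=\frac12\int dc\,P_J(c)V$. The $s$-wave is $V_0(\nu)=\gb^2\ln(\mu_*/|\nu|)$, with $\mu_*\propto g^{-5}\mu$. The difference $V_J-V_0$ has no forward singularity, so screening can be dropped from it:
\begin{equation}
V_J-V_0=-3\gb^2\int_{-1}^1dc\,\frac{1-P_J(c)}{1-c}=-6\gb^2H_J .
\end{equation}
This is the origin of (\ref{blr}). It holds for $J\ll1/g$ and $|\nu|\ll g\mu$. As an operator in the angular variables, therefore,
\begin{equation}\label{split}
V=V_0(\nu-\nu')-\gb^2\cH .
\end{equation}
The first term is local on the Fermi surface. Only the second term couples different points, and it does not depend on frequency.

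The equilibrium gap equation, projected on $\Lambda[1]$, is
\begin{equation}\label{gap}
u=V_0B_0u,\qquad
B_0(\nu)=\frac{1}{3\sqrt{\nu^2+u^2}}+\frac{1}{6\sqrt{\nu^2+4u^2}},
\end{equation}
where $V_0$ acts by convolution. Put $y=\ln(\mu_*/|\nu|)$. To leading order, the operator $V_0B_0$ acts on even functions of $\nu$ with the kernel $\gb^2\min(y,y')$ on the interval $0<y<\pi/2\gb$ \cite{Son}. Its eigenfunctions are $\sin[(2n+1)\gb y]$ and its eigenvalues are $(2n+1)^{-2}$. Hence $u=\sin\gb y$, and
\begin{equation}\label{N}
N\equiv\int d\nu\,B_0u=\frac1\gb\,[1+O(\gb)] .
\end{equation}
Logarithms of $g$ are not shown in error terms. On odd functions of $\nu$ the operator is $O(\gb^2)$. In the color sextet its eigenvalues are multiplied by $-1/2$. The eigenvalue $1$ is thus separated from the rest of the spectrum by a distance of order one. It is infinitely degenerate, since $u(\nu)$ can be multiplied by any color antitriplet function of $\bn$.

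Equation (\ref{bs}) differs from this degenerate problem by two perturbations. The first is $V_0(B-B_0)$. It is of order $\gb$, because $B-B_0$ is integrable over $\nu$ and $V_0\sim\gb^2\ln\mu_*\sim\gb$. The second is $\gb^2\cH B$. It is also of order $\gb$, because $\int d\nu\,B\sim1/\gb$. Consequently
\begin{equation}\label{ansatz}
\delta\Phi(\nu,\bn)=u(\nu)\chi(\bn)+O(\gb),\qquad P_{\bar3}\chi=\chi ,
\end{equation}
and $\chi$ is fixed by degenerate perturbation theory. Multiply (\ref{bs}) by $uB_0P_{\bar3}$, integrate over $\nu$, and use (\ref{split}) and (\ref{gap}). This gives
\begin{equation}
\int d\nu\,u\,P_{\bar3}(B-B_0)\,\delta\Phi=\gb^2N\,\cH\int d\nu\,P_{\bar3}B\,\delta\Phi .
\end{equation}
The integral on the left converges at $\nu=O(1)$, where $u=1$. The integral on the right equals $N[\chi+O(\gb)]$. Since $\gb^2N^2\to1$, the coupling drops out:
\begin{equation}\label{reduced}
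P_{\bar3}\left[\int d\nu\,(B-B_0)\right]\chi=\cH\chi+O(\gb).
\end{equation}

The following effects were left out of (\ref{bs}). None of them changes (\ref{reduced}).
\begin{itemize}
\item The quark self-energy multiplies $\nu$ by $1+O(\gb)$. It affects the prefactor of the gap \cite{BLR,WR}. But it enters $B$ and $B_0$ in the same way at large $\nu$, so with the true gap as the unit of energy it changes each side of (\ref{reduced}) only by a relative $O(\gb)$.
\item The mode induces a fluctuation of the normal self-energy. The loop that connects it to $\delta\Phi$ contains one anomalous propagator and falls at least as $\nu^{-2}$. This fluctuation and its feedback are therefore of order $V_0\sim\gb$.
\item The sextet part of the equilibrium gap is $O(\gb)$ \cite{Sch}. The Meissner effect changes $V_J$ by $O(\gb^2)$ only at $|\nu-\nu'|\lesssim1$, and this is not enhanced by factors of $N$ (see also \cite{R}). Vertex corrections and crossed ladders do not contribute at the order of (\ref{blr}) \cite{BLR}.
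\item Annihilation of the pair into one gluon is forbidden for the singlets by $SU(3)$. A pion has zero helicity and is odd under reflection in a plane containing $\bk$, whereas the zero-helicity gluon fields are even. Pairs of quarks with opposite chiralities are odd under the unbroken symmetry $\psi_L\to-\psi_L$ and do not mix either.
\end{itemize}

\section{Mixing of Goldstone bosons with higher partial waves}

The integrated loop in (\ref{reduced}) is computed in Appendix~\ref{loops}. It depends on the energy and momentum only through
\begin{equation}
s=\omega^2-k^2z^2,\qquad z=\bn\cdot\bk/k .
\end{equation}
It does not mix $\delta X$ with $\delta Y$, and it maps symmetric color-flavor matrices to symmetric ones. A symmetric matrix in the color antitriplet has the form $\Lambda[T]$, and Fermi statistics makes it even in $\bn$. The Goldstone bosons therefore belong to the closed sector
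\begin{equation}
\delta X=0,\qquad \delta Y=\theta(\bn)\Lambda[T],\qquad \theta(\bn)=\theta(-\bn),
\end{equation}
with real $T$. The subgroup $SO(3)\subset SU(3)$ separates the trace of $T$, its symmetric traceless part and its antisymmetric part. The trace gives $\varphi$ or $\eta'$, according to whether the two chiralities oscillate in phase or out of phase. The symmetric traceless part, out of phase, gives five of the pions. The other three follow by $SU(3)$ symmetry.

In these channels (\ref{reduced}) becomes (\ref{main}), with
\begin{equation}\label{F}
\begin{split}
F_1(s)&=\frac{s}{12}\int_0^1dx\left[\frac{2}{1-x(1-x)s}+\frac{1}{4-x(1-x)s}\right],\\
F_8(s)&=\frac{s}{24}\int_0^1dx\left[\frac{5}{1-x(1-x)s}+\frac{4-6x}{4-3x-x(1-x)s}\right].
\end{split}
\end{equation}
Up to normalization, the angular averages of these functions are the inverse propagators of Ref.~\cite{Z}. Equation (\ref{old}) is recovered if $6H_J$ is replaced by infinity for all $J>0$, as is appropriate for a contact force.

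Four properties of $F_R$ on the half-line $s<4$ will be needed. They are derived in Appendix~\ref{loops}. First,
\begin{equation}\label{P1}
F_R(0)=0,\qquad F_R'>0,\qquad F_R''>0 .
\end{equation}
Second, $F_R=a_Rs+b_Rs^2+O(s^3)$, where
\begin{equation}\label{P2}
a_1=\frac3{16},\quad b_1=\frac{11}{384},\qquad
a_8=\frac{21-8\ln2}{72},\quad b_8=\frac{123-112\ln2}{1296}.
\end{equation}
Third, uniformly in $r>0$,
\begin{equation}\label{P3}
F_R(4-r^2)=\frac{\pi w_R}{r}-\ln(1+r)+O(1).
\end{equation}
Fourth, for $s\neq0$,
\begin{equation}\label{P4}
F_8(s)>\lambda F_1(s),\qquad \lambda=a_8/a_1\approx1.145 .
\end{equation}

At $k=0$ the partial waves decouple, and (\ref{main}) determines the masses:
\begin{equation}\label{mass}
F_R(M_J^2)=6H_J,\qquad J=0,2,4,\dots
\end{equation}
By (\ref{P1}) and (\ref{P3}), there is exactly one solution below the threshold for each $J$. The Goldstone boson is thus the lowest member of an infinite tower of bound states, whose masses in units of $\Delta$ do not depend on $g$. For $J=2$ the right side is $9$, which gives $M_2\approx1.988\,\Delta$ for the singlets and $M_2\approx1.982\,\Delta$ for the octet. At $k\ne0$ only the projection of $J$ on $\bk$ is conserved, and the Goldstone boson mixes with the whole tower.

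\section{Dispersion of the Goldstone bosons}\label{disp}

Let $\langle\dots\rangle$ denote the average over the sphere. The quadratic form of $\cH$ is
\begin{equation}\label{form}
\langle\theta\,\cH\theta\rangle=3\int\frac{d\bn}{4\pi}\frac{d\bn'}{4\pi}\,
\frac{[\theta(\bn)-\theta(\bn')]^2}{1-\bn\cdot\bn'} .
\end{equation}
For $0\le\omega<2$ the function $F_R$ is bounded on the sphere. Since $H_J\to\infty$, the operator $\cH-F_R$ has a discrete spectrum. Its lowest eigenvalue is
\begin{equation}\label{E}
E_R(\omega,k)=\min_{\langle\theta^2\rangle=1}
\left[\langle\theta\,\cH\theta\rangle-\langle F_R(\omega^2-k^2z^2)\,\theta^2\rangle\right].
\end{equation}
A minimizer cannot change sign, because $\theta\to|\theta|$ would then lower (\ref{form}). Two independent minimizers would have a combination with zero average, which does change sign. So the lowest level is nondegenerate, and its wave function is even and depends only on $z$.

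By (\ref{P1}), $E_R$ strictly decreases with $\omega$ and strictly increases with $k$. For $k>0$ it is positive at $\omega=0$. The trial function $\theta=1$ gives
\begin{equation}\label{trial}
E_R(\omega,k)<-\int_0^1dz\,F_R(\omega^2-k^2z^2),
\end{equation}
with strict inequality because a constant is not an eigenfunction. By (\ref{P3}), the right side tends to $-\infty$ as $\omega\to2$. The equation $E_R=0$ therefore has exactly one root $\omega_R(k)<2$. This root increases with $k$ and vanishes at $k=0$, so it is the Goldstone branch. It never meets the other branches, since the level is nondegenerate.

Inequality (\ref{trial}) shows that the solution $\omega_R^+$ of (\ref{old}) is a variational upper bound. There is an equally simple lower bound. Let $\omega_R^-$ be the root of
\begin{equation}\label{lower}
\int_0^1dz\,\frac{F_R(\omega^2-k^2z^2)}{9-F_R(\omega^2-k^2z^2)}=0,\qquad F_R(\omega^2)<9 .
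\end{equation}
The root exists and is unique, because the integral is negative at $\omega=0$, increases with $\omega$, and diverges as $F_R(\omega^2)\to9$. At this root $\langle(9-F_R)^{-1}\rangle=1/9$, so the Schwarz inequality gives $9\langle\theta\rangle^2\le\langle(9-F_R)\theta^2\rangle$. For even $\theta$ one also has $\langle\theta\,\cH\theta\rangle\ge9(\langle\theta^2\rangle-\langle\theta\rangle^2)$. Together these imply $E_R\ge0$. Thus, for all $k>0$,
\begin{equation}\label{bounds}
\omega^-_R(k)\le\omega_R(k)<\omega^+_R(k).
\end{equation}

The shape of the curve follows from the convexity of $F_R$. For fixed $\theta$, the bracket in (\ref{E}) is a strictly concave function of the pair $(\omega^2,k^2)$. Take two points of the dispersion curve in the $(k^2,\omega^2)$ plane. The bracket is nonnegative at both, for every $\theta$. Hence $E_R>0$ inside the chord that joins them, and the chord lies below the curve. So $\omega_R^2$ is a strictly concave function of $k^2$. In particular, the phase velocity $\omega_R(k)/k$ strictly decreases.

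To compare the two branches, take the singlet wave function at the point $(\omega_1(k),k)$ as a trial function for the octet. It obeys $\langle F_1\theta^2\rangle=\langle\theta\,\cH\theta\rangle$, so (\ref{P4}) gives
\[
E_8\big(\omega_1(k),k\big)<(1-\lambda)\langle\theta\,\cH\theta\rangle\le0 .
\]
Therefore
\begin{equation}\label{order}
\omega_8(k)<\omega_1(k)\qquad\mbox{for all }k>0 .
\end{equation}

At low momenta, $E_R$ can be found by ordinary perturbation theory around $\theta=1$. The first order gives $\omega^2=k^2/3$, so the velocity is unchanged. Then $s=-\frac23k^2P_2(z)+O(k^4)$ and $\langle s^2\rangle=\frac4{45}k^4+O(k^6)$. In the second order only the state $J=2$ contributes, with energy denominator $9$:
\begin{equation}
E_R=-a_R\Big(\omega^2-\frac{k^2}3\Big)-\frac4{45}\Big(b_R+\frac{a_R^2}{9}\Big)k^4+O(k^6).
\end{equation}
The dispersion law has the form (\ref{low}), with
\begin{equation}
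\gamma_R=\frac2{15}\Big(\frac{b_R}{a_R}+\frac{a_R}{9}\Big).
\end{equation}
The first term is the result of \cite{Z}, and the second is due to the mixing. For the singlets $\gamma_1=\frac{11}{540}+\frac1{360}=\frac5{216}\approx0.023148$. For the pions one gets the second formula in (\ref{gam}), $\gamma_8\approx0.024924$. The increases are $14\%$ and $15\%$. The components of $\theta$ with $J\ge4$ start at order $k^4$ and enter $E_R$ at order $k^8$. Equation (\ref{lower}) is what (\ref{main}) becomes when their energies $6H_J$ are lowered to $9$. It therefore reproduces $\omega_R(k)$ up to an error $O(k^7)$.

At high momenta the change is qualitative. Put $\kappa^2=4-\omega^2$. By (\ref{P3}), the potential $-F_R$ has a narrow well of depth $\pi w_R/\kappa$ along the equator $z=0$. A constant $\theta$ hardly feels this well, and that is why (\ref{old}) requires an exponentially small $\kappa$. But confining $\theta$ to a band of width $\delta$ costs only $6\ln(1/\delta)$. The wave function therefore concentrates in the well, with $\delta\sim\kappa^{3/2}/k$. Matching upper and lower bounds, given in Appendix~\ref{large}, show that
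\begin{equation}\label{kappa}
\frac{\pi w_R}{\kappa}=6\ln k+9\ln\frac1\kappa+O(1)\qquad(k\to\infty).
\end{equation}
It follows that $\ln(1/\kappa)=\ln\ln k+O(1)$. Substitution in $2-\omega=\kappa^2/(2+\omega)$ gives (\ref{high}). A fast Goldstone boson is thus an oscillation of the gap in a thin belt of the Fermi surface, where the quark velocity is perpendicular to $\bk$.

\section{Damping of the baryon number boson}\label{damp}

Let $\bk$ be a sum of two or more nonzero momenta $\bk_i$. Since $\omega_R$ increases and $\omega_R/k$ strictly decreases,
\begin{equation}
\omega_R(k)\le\omega_R\Big(\sum_ik_i\Big)<\sum_i\omega_R(k_i).
\end{equation}
A singlet therefore cannot decay into singlets alone. In view of (\ref{order}), a pion cannot decay into any set of Goldstone bosons.

The process $\varphi\to\pi\pi$, on the other hand, is kinematically allowed at every $k>0$. Indeed, the sum $\omega_8(k_1)+\omega_8(|\bk-\bk_1|)$ is smaller than $\omega_1(k)$ at $\bk_1=0$ and tends to $4$ at large $k_1$. It must equal $\omega_1(k)$ somewhere along every ray in $\bk_1$ space.

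I compute the rate for $k\ll\Delta$, where the vertex is fixed by symmetry. The baryon phase $\phi$ enters the low-energy Lagrangian through $U_\alpha=\mu\delta^0_\alpha+\partial_\alpha\phi$, and the terms without pions are given by the pressure $3\mu^4/4\pi^2$ with $\mu^2\to U^2$ \cite{Son2}. Lorentz invariance allows two kinetic terms for the pions, with coefficients that depend on $U^2$. Both are determined by $f_\pi^2\propto\mu^2$ and $v_\pi^2=1/3$ \cite{SS}:
\begin{equation}\label{L}
\mathcal L=\frac{3}{4\pi^2}(U^2)^2
+\frac1{6\mu^2}\left[U^2\,\partial_\alpha\pi^A\partial^\alpha\pi^A+2(U^\alpha\partial_\alpha\pi^A)^2\right].
\end{equation}
The canonical field is $\varphi=3\mu\phi/\pi$, and the cubic coupling is
\begin{equation}\label{L3}
\mathcal L_{\varphi\pi\pi}=\frac{\pi}{9\mu^2}
\left[3\dot\varphi\,(\dot\pi^A)^2-\dot\varphi\,(\nabla\pi^A)^2-2\dot\pi^A\,\nabla\varphi\cdot\nabla\pi^A\right].
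\end{equation}

General power counting \cite{Z} would also allow vertices of order $1/\mu$ with more derivatives, and these would dominate (\ref{L3}). They are absent because of particle--hole symmetry. At leading order in $1/\mu$, conjugation of the inverse propagator by $\tau_1$, combined with $\bn\to-\bn$, leaves the action invariant and sends $\Phi\to\Phi^*$. Under this map $\varphi\to-\varphi$ and the pion matrix goes to minus its transpose, so every $\varphi\pi\pi$ vertex is odd. All such vertices therefore carry $1/\mu^2$, and (\ref{L3}) is the leading one at small $k$.

The three momenta are almost collinear, and $\omega_i\approx vk_i$ with $v=1/\sqrt3$. For each of the eight pions, (\ref{L3}) then gives the amplitude
\begin{equation}
|\mathcal A|=\frac{4\pi}{3\mu^2}\,\omega\,\omega'\omega'' ,
\end{equation}
where $\omega'$ and $\omega''$ are the pion energies. Let $k_1=xk$. By (\ref{low}), energy conservation reads
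\[
k_1+k_2-k=k^3\left\{\gamma_8\,[1-3x(1-x)]-\gamma_1\right\}+O(k^5).
\]
The left side cannot be negative. Hence $x<x_0$ or $x>1-x_0$, where
\begin{equation}
3x_0(1-x_0)=1-\gamma_1/\gamma_8,\qquad x_0\approx0.02435 .
\end{equation}
The decay rate is
\[
\Gamma=\frac1{2\omega}\,\frac82\int\frac{d^3k_1}{(2\pi)^3}\,
\frac{|\mathcal A|^2}{4\omega'\omega''}\,2\pi\delta(\omega-\omega'-\omega'')
=\frac1{4\pi v^4}\int dx\,|\mathcal A|^2 ,
\]
where $d^3k_1=2\pi k_1k_2\,dk_1dk_2/k$ was used and the last integral runs over the allowed $x$. Finally,
\begin{equation}\label{rate}
\Gamma_{\varphi\to\pi\pi}=\frac{8\pi}{27}\,\frac{k^5}{\mu^4}\int_0^{x_0}dx\,x^2(1-x)^2
\approx4.3\times10^{-6}\,\frac{k^5}{\mu^4}.
\end{equation}
The power $k^5$ is that of Beliaev damping \cite{Bel}. The usual Beliaev process $\varphi\to\varphi\varphi$ is closed here, and the damping comes entirely from the splitting between the singlet and the octet.

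\section{Discussion}

At weak coupling the attraction between quarks is almost local on the Fermi surface. The gaps at different points are held together only by large-angle scattering. The resulting stiffness is of the same order as the kinetic energy of a Goldstone boson with $k\sim\Delta$. For this reason the dispersion laws depend on the pairing force beyond their linear term, and QCD does not give the same answer as a contact interaction even as $g\to0$. The decay constants and the velocity are unaffected, and so is the conclusion of \cite{Z} that $\omega<2\Delta$.

The width (\ref{rate}) is suppressed by powers of $\Delta/\mu$, so it cannot be seen in the quadratic action and does not affect the dispersion laws. It shows that staying below the pair-breaking threshold is not enough for stability. I have only examined final states made of Goldstone bosons. Decays of energetic bosons into gapped modes that mix with gluons would require a separate analysis.

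At small but finite $g$ the results have a limited range. The kernel (\ref{split}) requires $J\ll1/g$, so (\ref{high}) applies for $\Delta\ll k\ll\Delta/g$, up to logarithms. Corrections of order $g$ can split the singlet and octet velocities, so (\ref{order}) and (\ref{rate}) require $(\gamma_8-\gamma_1)k^2/\Delta^2\gg g$. Pion masses close the decay at low momenta. Finally, the parameter $6H_2\gb\approx0.7g$ is not small at the densities of compact stars. The numbers obtained here are the asymptotic QCD values, and their use at such densities is an extrapolation.

\appendix

\section{Quasiparticle loops}\label{loops}

The matrix $\Lambda[1]$ is real and symmetric. It has one eigenvalue $2$ and eight eigenvalues $\pm1$, denoted by $m_\alpha$. In a real eigenbasis, the propagator at $p=(\nu,\xi)=O(1)$ is
\[
G_\alpha(p)=-\frac{i\nu+\xi\tau_3+m_\alpha\tau_1}{p^2+m_\alpha^2}.
\]
The two lines of the loop carry $p_\pm=p\pm Q/2$. Here $Q=(\Omega,\bn\cdot\bk)$, and $Q^2=-s$ after continuation to real frequency. The response to $\delta Y_{\alpha\beta}$ is
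\begin{equation}
B_{\alpha\beta}=-\int\frac{d\xi}{4\pi}\,\tr\left[\tau_2G_\alpha(p_+)\tau_2G_\beta(p_-)\right]
=\int\frac{d\xi}{2\pi}\,\frac{p_+\cdot p_-+m_\alpha m_\beta}{(p_+^2+m_\alpha^2)(p_-^2+m_\beta^2)} .
\end{equation}
For $\delta X$ the sign of $m_\alpha m_\beta$ is reversed. The mixed loop, with one $\tau_1$ and one $\tau_2$, has a numerator proportional to $\nu_+\xi_--\xi_+\nu_-$. This is odd under reflection of $p$ in the axis $Q$, so the mixed loop vanishes after integration over $\nu$.

Twice the numerator of $B_{\alpha\beta}$ equals the sum of the two denominators minus $Q^2+(m_\alpha-m_\beta)^2$. With a cutoff $|\nu|<L/2$, a single denominator integrates to $\ln(L/|m_\alpha|)$, while $\int d\nu\,B_0=\ln L-\frac13\ln2$. Therefore
\begin{equation}\label{ell}
\begin{split}
\int d\nu\,(B_{\alpha\beta}-B_0)={}&\frac13\ln2-\frac12\ln|m_\alpha m_\beta|\\
&+\frac{s-(m_\alpha-m_\beta)^2}{4}\int_0^1\frac{dx}{xm_\alpha^2+(1-x)m_\beta^2-x(1-x)s}.
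\end{split}
\end{equation}
This is symmetric in $\alpha$ and $\beta$, so symmetric matrices stay symmetric. The function $F_R$ is the average of (\ref{ell}) with the weights $\Lambda[T]_{\alpha\beta}^2/\tr\Lambda[T]^2$.

For $T=1$, the pairs $m_\alpha=m_\beta=\pm1$ have total weight $2/3$, and the pair $m_\alpha=m_\beta=2$ has weight $1/3$. For the octet take $T={\rm diag}(t_1,t_2,t_3)$, with $\sum t_i=0$ and $\sum t_i^2=1$. On the quarks $(\psi^1_2,\psi^2_1)$ one has $\Lambda[T]=t_3\Lambda[1]$, and similarly for the other two such blocks. These contribute $2$ to $\tr\Lambda[T]^2$, with $m_\alpha=m_\beta=\pm1$. On $(\psi^1_1,\psi^2_2,\psi^3_3)$,
\[
\Lambda[T]=\begin{pmatrix}0&t_3&t_2\\ t_3&0&t_1\\ t_2&t_1&0\end{pmatrix},
\]
which also contributes $2$. In this block $m=2$ on $e=(1,1,1)/\sqrt3$, and $m=-1$ on its complement. The vector $\Lambda[T]e=-(t_1,t_2,t_3)/\sqrt3$ is orthogonal to $e$ and has squared norm $1/3$. So the pairs $(2,-1)$ and $(-1,2)$ have total weight $1/6$, and the pairs $m_\alpha=m_\beta=\pm1$ have weight $5/6$. The result is
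\begin{equation}\label{F2}
F_1=\frac23f(s)+\frac13f(s/4),\qquad
F_8=\frac56f(s)+\frac{s-9}{24}\int_0^1\frac{dx}{D}+\frac{\ln2}4,
\end{equation}
where $D=4-3x-x(1-x)s$ and
\begin{equation}\label{f}
f(s)=\frac s4\int_0^1\frac{dx}{1-x(1-x)s}=\sqrt{\frac{s}{4-s}}\,\arcsin\frac{\sqrt s}{2}.
\end{equation}
The identity $s(4-6x)=s-9-3\,\partial_xD$ turns (\ref{F2}) into (\ref{F}). Expansion in $s$ gives (\ref{P2}).

The discontinuities of (\ref{F2}) lead to the spectral representation
\begin{equation}\label{spec}
F_R(s)=s\int_4^\infty\frac{\rho_R(t)\,dt}{t(t-s)},
\end{equation}
\begin{equation}
\begin{split}
\rho_1&=\frac13\sqrt{\frac{t}{t-4}}+\frac16\sqrt{\frac{t}{t-16}}\;\Theta(t-16),\\
\rho_8&=\frac5{12}\sqrt{\frac{t}{t-4}}+\frac1{12}\sqrt{\frac{t-9}{t-1}}\;\Theta(t-9).
\end{split}
\end{equation}
Positivity of $\rho_R$ gives (\ref{P1}). Near the threshold, $f(4-r^2)=\pi/r+O(1)$ and the other terms of (\ref{F2}) are regular. At large $t$, $\rho_R=\frac12+O(1/t)$, so $F_R=-\frac12\ln(-s)+O(1)$ as $s\to-\infty$. These two limits give (\ref{P3}).

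To prove (\ref{P4}), let $\sigma=\rho_8-\lambda\rho_1$. The choice of $\lambda$ makes $\int dt\,\sigma/t^2=0$. For $4<t<16$ the function $\sigma$ is positive, because $\lambda<5/4$. For $t>16$,
\[
\sigma<\frac{2}{\sqrt3}\Big(\frac5{12}-\frac\lambda3\Big)+\frac1{12}-\frac\lambda6<-0.06 .
\]
Using the sum rule twice, one finds
\begin{equation}
F_8(s)-\lambda F_1(s)=s^2\int_4^\infty dt\,\frac{\sigma(t)}{t^2}\left(\frac1{t-s}-\frac1{16-s}\right).
\end{equation}
The integrand is positive on both sides of $t=16$, which proves (\ref{P4}).

\section{Estimates at large momentum}\label{large}

In this appendix $\omega=\omega_R(k)$, $\kappa^2=4-\omega^2$ and $w=w_R$. The letter $C$ stands for constants independent of $k$. For a function of $z$ alone, the azimuthal integrals in (\ref{form}) give
\begin{equation}\label{form1}
\langle\theta\,\cH\theta\rangle=\frac34\int_{-1}^1\!\int_{-1}^1dz\,dz'\,\frac{[\theta(z)-\theta(z')]^2}{|z-z'|}.
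\end{equation}

For the upper bound on $1/\kappa$, let $\theta=1$ for $|z|<\delta$ and $\theta=0$ otherwise. Then
\[
\frac{\langle\theta\,\cH\theta\rangle}{\langle\theta^2\rangle}
=\frac3\delta\int_{-\delta}^{\delta}dz\,\ln\frac{1-z}{\delta-z}\le6\ln\frac1\delta+C .
\]
Since $E_R=0$, this quantity is at least $F_R(\omega^2-k^2\delta^2)$. Choose $\delta=\kappa^{3/2}/k$, and use (\ref{P3}) with $(\kappa^2+\kappa^3)^{-1/2}\ge1/\kappa-1/2$. The result is
\begin{equation}\label{up}
\frac{\pi w}{\kappa}\le6\ln k+9\ln\frac1\kappa+C .
\end{equation}

The opposite bound rests on the inequality
\begin{equation}\label{hardy}
\langle\theta\,\cH\theta\rangle\ge\Big\langle\Big(6\ln\frac1{|z|}-C\Big)\theta^2\Big\rangle .
\end{equation}
It is a version of the logarithmic uncertainty principle \cite{Beck}, and follows from the ground state substitution \cite{FS}. Let $h=|z|^{-1/2}$, and let a prime denote the value at $z'$. Then
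\[
(\theta-\theta')^2-(h-h')\Big(\frac{\theta^2}{h}-\frac{\theta'^2}{h'}\Big)
=hh'\Big(\frac\theta h-\frac{\theta'}{h'}\Big)^2\ge0 .
\]
For polynomial $\theta$ all the integrals converge absolutely, and (\ref{form1}) gives $\langle\theta\,\cH\theta\rangle\ge\langle W\theta^2\rangle$, where
\[
W(z)=3\int_{-1}^1dz'\,\frac{1-h'/h}{|z-z'|}
=3\int_0^{1/|z|}dt\,\big(1-t^{-1/2}\big)\Big(\frac1{|1-t|}+\frac1{1+t}\Big).
\]
The last integrand is integrable at $t=0$ and $t=1$, and equals $2/t+O(t^{-3/2})$ at large $t$. Hence $W=6\ln(1/|z|)+O(1)$. This proves (\ref{hardy}) for polynomials. The general case follows by truncating the Legendre series and applying Fatou's lemma.

Now apply (\ref{hardy}) to the Goldstone wave function. Since $E_R=0$, there is a point $z$ at which $6\ln(1/|z|)-C\le F_R$. With $\alpha=k|z|\le k$, (\ref{P3}) gives
\begin{equation}\label{point}
6\ln k\le6\ln\alpha+\frac{\pi w}{\sqrt{\kappa^2+\alpha^2}}-\ln(1+\alpha)+C .
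\end{equation}
If $\alpha\ge1$, the right side is at most $5\ln k+C$, which is impossible for large $k$. So $\alpha<1$. With $c_0=1-1/\sqrt2$, convexity gives
\[
\frac1{\sqrt{\kappa^2+\alpha^2}}\le\frac1\kappa-c_0\min\Big(\frac{\alpha^2}{\kappa^3},\frac1\kappa\Big).
\]
For $\alpha\le\kappa$, put $t=\alpha^2/\kappa^3$. Then
\[
6\ln\alpha-\pi wc_0t=9\ln\kappa+3\ln t-\pi wc_0t\le9\ln\kappa+C .
\]
For $\kappa<\alpha<1$,
\[
6\ln\alpha-\pi wc_0/\kappa\le-\pi wc_0/\kappa\le9\ln\kappa+C .
\]
In both cases (\ref{point}) yields
\begin{equation}
\frac{\pi w}{\kappa}\ge6\ln k+9\ln\frac1\kappa-C .
\end{equation}
Together with (\ref{up}), this proves (\ref{kappa}).

\end{document}
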